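\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calo}{\mathcal{O}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pas}{\mathbb{P}\mbox{-a.s.}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vf}{\varphi}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{Backward uniqueness of stochastic parabolic equations
by one linear differential inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barbu and R\"ockner on pathwise
backward uniqueness and stability for semilinear parabolic equations with
linear multiplicative Gaussian noise. Logarithmic convexity is replaced by
a single linear differential inequality for an indefinite quadratic form.
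This inequality holds for every solution of finite energy, whether or not
it vanishes, so no smoothing property is needed. The resulting estimate is
somewhat stronger than the original one.\medskip\\
{\bf Keywords:} backward uniqueness, stochastic parabolic equation,
invariant cone.\\
{\bf MSC:} 60H15; 35K58; 35R25.
\end{abstract}

\section{Introduction}

Let $\calo$ be a smooth bounded domain of $\rr^d$, $d\ge1$, and let
$\calq=(0,T)\times\calo$. We study the equation
\begin{equation}\label{eq}
\begin{array}{l}
dX-\dv(a\nabla X)\,dt+b\cdot\nabla X\,dt+\psi(t,\xi,X)\,dt=X\,dW
\quad\mbox{in }\calq,\\[2mm]
X=0\quad\mbox{on }(0,T)\times\partial\calo,
\end{array}
\end{equation}
under the hypotheses of Barbu and R\"ockner \cite[Section 1]{BR}. We list
those which enter our argument. The noise is
\begin{equation}\label{noise}
W(t,\xi)=\sum_{j=1}^\infty\mu_je_j(\xi)\beta_j(t),\qquad
\sum_{j=1}^\infty\mu_j^2\|e_j\|^2_{C^2(\overline\calo)}<\infty,
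\end{equation}
where the $\beta_j$ are independent real Brownian motions. The matrix
$a=(a_{ij})$ is symmetric and, for some $0<\gamma\le\Gamma$,
\begin{equation}\label{coef}
\begin{array}{l}
a_{ij},\ \partial_ta_{ij},\ \partial_{\xi_j}a_{ij},\ b,\ \dv b\
\mbox{ are continuous on }\overline\calq,\\[2mm]
\gamma|u|^2\le a(t,\xi)u\cdot u\le\Gamma|u|^2,\qquad
u\in\rr^d,\ (t,\xi)\in\overline\calq.
\end{array}
\end{equation}
The function $\psi(t,\xi,r)$ is continuous, is nondecreasing in $r$,
vanishes at $r=0$, and satisfies
\begin{equation}\label{lip}
|\psi(t,\xi,r_1)-\psi(t,\xi,r_2)|\le L(s)|r_1-r_2|,\qquad
|r_1|,|r_2|\le s,
\end{equation}
with $L$ finite and nondecreasing. (For $d\ge2$, the hypotheses of
\cite{BR} give $L(s)=C(1+s^q)$. We make no use of this growth bound.)

We write $H=L^2(\calo)$, $V=H^1_0(\calo)$ and $V^*=H^{-1}(\calo)$, with the
norms $|u|_2$, $\|u\|_1=|\nabla u|_2$ and the dual norm $\|u\|_{-1}$. The
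bracket $\pair{\cdot,\cdot}$ stands both for the scalar product of $H$ and
for the duality of $V^*$ and $V$. The norm of the Sobolev space
$W^{2,p}(\calo)$ is $\|\cdot\|_{2,p}$. Constants denoted by $C$ depend only
on $T$, $\calo$, $a$, $b$ and the second sum in \eqref{noise}.

Solutions are understood as in \cite{BR}. In particular, they are adapted,
their paths lie in $C([0,T];H)\cap L^2(0,T;V)$, and they satisfy the
integrated form of \eqref{eq}, with $X\,dW=\sum_j\mu_je_jX\,d\beta_j$. Like
\cite{BR}, we take the forward theory as known: a solution is determined by
its initial value, and
\begin{equation}\label{bdd}
X(0)\in L^\infty(\calo)\quad\mbox{implies}\quad X\in L^\infty(\calq),\ \pas
\end{equation}
For \eqref{bdd}, see \cite[Theorem 5.1]{DG}. That theorem provides a
solution with bounded paths for each bounded initial value, as soon as
$a$, $b$ and $\sum_j\mu_j^2e_j^2$ are bounded, $a$ is uniformly elliptic,
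and $\psi$ is continuous and nondecreasing in $r$.

Backward uniqueness for deterministic parabolic equations is classically
proved by weighted integral inequalities \cite{LM} or by logarithmic
convexity \cite{AN}, \cite{BT}, \cite{G}. Both methods have stochastic
versions, see \cite{Lu} and \cite{BN}, respectively. The pathwise result
for \eqref{eq} is Theorem 2.1 of \cite{BR}. There, the noise is removed by
the rescaling $y=e^{-W}(X_1-X_2)$ from \cite{BR0}, and three steps follow.
\begin{itemize}
\item[(1)] An approximation argument shows that $Ay$ and $y'$ are square
integrable for positive times, where $A=-\dv(a\nabla\,\cdot\,)$.
\item[(2)] The quotient $\pair{Ay,y}/|y|_2^2$ is differentiated and bounded
on an interval where $y\ne0$.
\item[(3)] This bound is fed into a second differential inequality, for
$\log|y|_2$.
\end{itemize}
Quotients of this kind are also the tool in the recent work \cite{BDZZ}.
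The arguments closest to ours concern deterministic equations with a time
independent principal part and use the quotient $|y|_2^2/\|y\|_{-1}^2$
instead; see \cite{BP}, \cite{ZXW}, and also \cite{P}. They do without (1),
but still go through the analogues of (2) and (3).

We keep the rescaling and replace all three steps by one inequality for
\[
E=\lambda\pair{y,A^{-1}y}-|y|_2^2 .
\]
To see why this works, let $y'+Ay=0$ with $A$ and $\lambda$ constant. Modes
with eigenvalue below $\lambda$ contribute positively to $E$ and decay more
slowly than $e^{-\lambda t}$. Those above $\lambda$ contribute negatively
and decay faster. So $e^{2\lambda t}E$ is nondecreasing. If $y(t_0)\ne0$
and $\lambda$ is large, then $E(t_0)>0$, hence $E(T)>0$ and $y(T)\ne0$. We
show that the lower order terms and the time dependence of $A$ are absorbed
by letting $\lambda$ grow exponentially in time.

The choice of the pair $(L^2,H^{-1})$ is borrowed from the works just
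cited, and the completion of a square in \eqref{sq} below is the one
familiar from \cite{BT}, \cite{G}. Linear differential inequalities for
indefinite forms are known in the theory of inertial manifolds as the
strong cone property \cite{Z}. The cone there is fixed and rests on a
spectral gap. Our contribution is the moving cone $\{E\ge0\}$, which needs
no gap and gives the stability estimate directly. The controllability
application in \cite{BR}, and the separate result given there for tamed
Navier--Stokes equations, are not treated in this note.

\section{The main result}

Let $X_1,X_2$ be two solutions to \eqref{eq}. We consider two cases:
\begin{itemize}
\item[(a)] $X_1(0),X_2(0)\in L^\infty(\calo)$, $\pas$ We then put
$\ell=L(\max_i\|X_i\|_{L^\infty(\calq)})$, which is finite by \eqref{bdd}.
\item[(b)] $X_1(0),X_2(0)\in L^2(\calo)$ and $\psi$ is Lipschitz in $r$,
uniformly in $(t,\xi)$. We then let $\ell$ be its Lipschitz constant.
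\end{itemize}
We also set $p=d+2$ and $\nu=\sup_{0\le t\le T}\|W(t)\|_{2,p}$. We check
below that $\nu<\infty$, $\pas$

\begin{theorem}\label{main}
Assume {\rm(a)} or {\rm(b)} and let $Z=X_1-X_2$. There is a constant $C$
such that, with
\begin{equation}\label{gam}
\gamma^*=\exp\big(C(1+\nu^2+\ell)^2\big),
\end{equation}
the following holds outside a single null set. If $Z$ vanishes at one time
in $[0,T]$, in particular if $X_1(T)=X_2(T)$, then $X_1\equiv X_2$.
Otherwise, for all $0\le t_0\le t\le T$,
\begin{align}
|Z(t)|_2&\le\exp\left(\gamma^*\,
\frac{\|Z(t_0)\|_1^2}{|Z(t_0)|_2^2}\right)|Z(T)|_2,\label{est1}\\[1mm]
|Z(t)|_2&\le\exp\left(\gamma^*\,
\frac{|Z(t_0)|_2^2}{\|Z(t_0)\|_{-1}^2}\right)\|Z(T)\|_{-1}.\label{est2}
\end{align}
\end{theorem}

Here $\|u\|_1=+\infty$ if $u\notin V$. The uniqueness statement and
\eqref{est1} make up Theorem 2.1 of \cite{BR}. As in that paper, $\gamma^*$
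is controlled by $W$ and the norms $\|e^{-W}X_i\|_{L^\infty(\calq)}$ in
case (a), and by $W$ alone in case (b). Estimate \eqref{est2} is sharper.
It involves only a negative norm of $Z(T)$, and its exponent is finite for
every $t_0$, including $t_0=0$.

\section{Proofs}

\subsection*{Proof of Theorem \ref{main}}

Define $A(t):V\to V^*$ by
$\pair{A(t)u,\vf}=\int_\calo a\nabla u\cdot\nabla\vf\,d\xi$. By
\eqref{coef}, $A(t)$ is a symmetric isomorphism, it is of class $C^1$ in
$t$ in the operator norm, and there is a constant $\kappa\ge0$ such that
\begin{equation}\label{A}
\gamma\|u\|_1^2\le\pair{Au,u}\le\Gamma\|u\|_1^2,\qquad
\pair{A'u,u}\le\kappa\pair{Au,u},\qquad u\in V.
\end{equation}

\medskip\noindent{\bf Step 1. Rescaling.}
We show that, $\pas$, the function $y=e^{-W}Z$ satisfies
$y\in L^2(0,T;V)$, $y'\in L^2(0,T;V^*)$ and
\begin{equation}\label{red}
\|y'+Ay\|_{-1}\le M|y|_2\quad\mbox{a.e. in }(0,T),\qquad
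M=C(1+\nu^2+\ell).
\end{equation}

First, Doob's inequality and the Gaussian moment formula, used at each
$\xi$ for the derivatives of order at most two, give
\[
\E\sup_{t\le T}\Big\|\sum_{j=k}^n\mu_je_j\beta_j(t)\Big\|_{2,p}^p
\le C\Big(\sum_{j=k}^n\mu_j^2\|e_j\|^2_{C^2(\overline\calo)}\Big)^{p/2}.
\]
So $W\in C([0,T];W^{2,p}(\calo))$, $\pas$ Since
$W^{2,p}(\calo)\subset C^1(\overline\calo)$, multiplication by
$e^{\pm W(t)}$ has norm at most $\rho=e^{C\nu}$ in $H$, in $V$ and, by
duality, in $V^*$. In particular, $y\in C([0,T];H)\cap L^2(0,T;V)$.

Write $\psi(t,\xi,X_1)-\psi(t,\xi,X_2)=gZ$ with $|g|\le\ell$. Then, in
$V^*$,
\[
dZ=F\,dt+\sum_j\mu_je_jZ\,d\beta_j,\qquad
F=-AZ-b\cdot\nabla Z-gZ\in L^2(0,T;V^*).
\]
Let $\mu=\frac12\sum_j\mu_j^2e_j^2\in C^1(\overline\calo)$, fix $\vf\in V$
and put $\Phi=e^{-W}\vf$. The scalar It\^o formula at each $\xi$ gives
\[
d\Phi=\mu\Phi\,dt-\sum_j\mu_je_j\Phi\,d\beta_j.
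\]
This is also an identity in $V$, because $\Phi$ is continuous in $V$ and
$\sum_j\|\mu_je_j\Phi\|_1^2\le C\|\Phi\|_1^2$. Apply It\^o's product rule
to $\pair{Z,\Phi}=\pair{y,\vf}$. The stochastic integrals cancel and the
covariation is $-2\pair{\mu Z,\Phi}dt$, so
$d\pair{y,\vf}=\pair{F-\mu Z,\Phi}dt$. Letting $\vf$ run through a
countable dense subset of $V$, we obtain, $\pas$,
\[
y'=e^{-W}(F-\mu Z)\in L^2(0,T;V^*).
\]

From now on the sample point is fixed. Put $c=b-a\nabla W$. We use
$\nabla Z=e^W(\nabla y+y\nabla W)$ and
$\nabla\Phi=e^{-W}(\nabla\vf-\vf\nabla W)$, and then integrate
$\vf\,c\cdot\nabla y$ by parts. For $\vf\in C_c^\infty(\calo)$, this gives
\begin{align*}
\pair{y'+Ay,\vf}
&=-\int_\calo\big[y\,a\nabla W\cdot\nabla\vf
+\vf\,c\cdot(\nabla y+y\nabla W)+(g+\mu)y\vf\big]d\xi\\
&=\int_\calo y\,\big[(b-2a\nabla W)\cdot\nabla\vf
+(\dv c-c\cdot\nabla W-g-\mu)\vf\big]d\xi.
\end{align*}
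In the last bracket, by \eqref{coef}, the coefficient of $\nabla\vf$ is
bounded by $C(1+\nu)$, and the coefficient of $\vf$ has $L^p$ norm at most
$C(1+\nu^2+\ell)$. Since $V\subset L^{2p/(p-2)}(\calo)=L^{2+4/d}(\calo)$,
H\"older's inequality bounds the $L^2$ norm of this bracket by
$M\|\vf\|_1$. This proves \eqref{red}.

\medskip\noindent{\bf Step 2. The differential inequality.}
Let $m=M^2/(2\gamma)$ and let $\lambda(t)\ge0$ be any solution of
$\lambda'=(\kappa+m)\lambda$. Set
\[
v=A^{-1}y,\qquad R=\pair{y,v}=\pair{Av,v},\qquad E=\lambda R-|y|_2^2.
\]
We claim that
\begin{equation}\label{key}
E'\ge(m-2\lambda)E\quad\mbox{a.e. in }(0,T).
\end{equation}

Both $|y|_2^2$ and $R$ are absolutely continuous, and
\[
\frac d{dt}|y|_2^2=2\pair{y',y},\qquad R'=2\pair{y',v}-\pair{A'v,v}.
\]
The first formula is the energy identity for $y\in L^2(0,T;V)$ with
$y'\in L^2(0,T;V^*)$ (see \cite[Chapter III, Lemma 1.2]{T}). The second is
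the product rule, with $(A^{-1})'=-A^{-1}A'A^{-1}$. Hence, with
$h=y-\lambda v\in V$, we get by \eqref{A}
\begin{equation}\label{der}
E'=\lambda'R-\lambda\pair{A'v,v}-2\pair{y',h}
\ge m\lambda R-2\pair{y',h}.
\end{equation}
Put $f=y'+Ay$. Then $y'=f-Ah-\lambda y$ and $\pair{y,h}=-E$. So, by
\eqref{A} and \eqref{red},
\begin{equation}\label{sq}
\begin{aligned}
-2\pair{y',h}&=2\pair{Ah,h}-2\pair{f,h}-2\lambda E\\
&\ge2\gamma\|h\|_1^2-2M|y|_2\|h\|_1-2\lambda E
\ \ge\ -m|y|_2^2-2\lambda E.
\end{aligned}
\end{equation}
Substituting \eqref{sq} into \eqref{der} gives \eqref{key}.

\medskip\noindent{\bf Step 3. Choice of $\lambda$.}
Let $0\le t_0\le t\le T$. For $\lambda\equiv0$, inequality \eqref{key}
yields
\begin{equation}\label{fwd}
|y(t)|_2^2\le e^{m(T-t_0)}|y(t_0)|_2^2.
\end{equation}
Thus, if $y(t_0)=0$, then $y=0$ on $[t_0,T]$.

If $y(t_0)\ne0$, choose $\lambda(t_0)=2|y(t_0)|_2^2/R(t_0)$, so that
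$E(t_0)=|y(t_0)|_2^2$. Let $\Lambda=\lambda(T)$, which is the maximum of
$\lambda$. Integrating \eqref{key} over $(t_0,T)$ and using \eqref{fwd}, we
find
\begin{equation}\label{chain}
\Lambda R(T)\ge E(T)\ge e^{m(T-t_0)-2T\Lambda}|y(t_0)|_2^2
\ge e^{-2T\Lambda}|y(t)|_2^2.
\end{equation}
Taking $t=t_0$, we see that $y(T)\ne0$. Together with \eqref{fwd}, this
shows that $y$, and hence $Z$, vanishes at all times or at none.

It remains to read off the estimates. Write $N(u)=|u|_2^2/\|u\|_{-1}^2$. By
\eqref{A}, we have
$\Gamma^{-1}\|y\|_{-1}^2\le R\le\gamma^{-1}\|y\|_{-1}^2$, and so
$\Lambda\le2\Gamma e^{(\kappa+m)T}N(y(t_0))$. As
$\Lambda/\gamma\le e^{\Lambda/\gamma}$, \eqref{chain} implies
\begin{equation}\label{yest}
|y(t)|_2\le e^{KN(y(t_0))}\|y(T)\|_{-1},\qquad
K=\Gamma(2T+\gamma^{-1})e^{(\kappa+m)T}.
\end{equation}
Returning to $Z=e^Wy$, we obtain
\[
|Z(t)|_2\le\rho^2e^{K\rho^4N(Z(t_0))}\|Z(T)\|_{-1}.
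\]
By Poincar\'e's inequality, there is $c_0\ge1$ such that
$\|u\|_{-1}\le c_0|u|_2$, that is, $c_0^2N(u)\ge1$. Therefore,
\begin{equation}\label{last}
|Z(t)|_2\le c_0^{-1}e^{\gamma^*N(Z(t_0))}\|Z(T)\|_{-1}
\end{equation}
whenever $\gamma^*\ge K\rho^4+c_0^2\log(c_0\rho^2)$, and this holds for
\eqref{gam} if $C$ is large enough. Estimate \eqref{est2} follows at once.
So does \eqref{est1}, because $c_0^{-1}\|u\|_{-1}\le|u|_2$, and because
$|u|_2^2\le\|u\|_1\|u\|_{-1}$ gives $N(u)\le\|u\|_1^2/|u|_2^2$.
\hfill$\Box$

\begin{remark}\rm
Since \eqref{key} is linear in $E$, it survives taking expectations. This
gives a mean square result for noises which cannot be rescaled. Let $\psi$
be as in (b), and replace $X\,dW$ by $\sigma(X)\,dW$, where
$\sigma:\rr\to\rr$ is Lipschitz. Let $X_1,X_2$ be solutions with
$\E\big[\sup_t|X_i|_2^2+\int_0^T\|X_i\|_1^2dt\big]<\infty$. Then
\[
dZ+AZ\,dt=f\,dt+\sum_j\sigma_j\,d\beta_j,\qquad
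\|f\|_{-1}\le M|Z|_2,\qquad\sum_j|\sigma_j|_2^2\le S|Z|_2^2,
\]
with deterministic constants $M$ and $S$. Repeat Step 2 for $Z$, with
$m=M^2/(2\gamma)+S$ and a deterministic $\lambda$, using It\^o's formula
for $|Z|_2^2$ (see \cite[Theorem 4.2.5]{PR}) and for $R$. Two new terms
appear in $dE$. One is $-2\sum_j\pair{\sigma_j,h}d\beta_j$, whose integral
is a martingale by the Burkholder--Davis--Gundy inequality. The other is
the drift
\[
\sum_j\big(\lambda\pair{\sigma_j,A^{-1}\sigma_j}-|\sigma_j|_2^2\big)
\ge-S|Z|_2^2,
\]
which is absorbed by the larger value of $m$. Hence $t\mapsto\E[E(t)]$
satisfies \eqref{key}. If $\E|Z(t_0)|_2^2>0$, the derivation of
\eqref{yest} then gives
\[
\E|Z(t)|_2^2\le\exp\left(2K\,
\frac{\E|Z(t_0)|_2^2}{\E\|Z(t_0)\|_{-1}^2}\right)\E\|Z(T)\|_{-1}^2,
\qquad t_0\le t\le T.
\]
\end{remark}

\end{document}
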